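# One Step Suffices: A Short Proof of the Greedy Guarantee for Submodular+Supermodular Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bai and Bilmes proved that the greedy algorithm maximizes the sum of a monotone submodular function $f$ and a monotone supermodular function $g$, under a cardinality constraint, to within a factor $\frac1{\kappa_f}[1-e^{-(1-\kappa^g)\kappa_f}]$, where $\kappa_f$ and $\kappa^g$ are the two curvatures. Their proof compares a family of linear programs, one for each way the greedy set can overlap the optimum. We give a short proof with no linear program and no induction over the steps. We take the largest geometric sequence of a fixed ratio that lies below the greedy gains, and apply the standard greedy inequality once, at a step where the two sequences touch. This gives the theorem in its sharper finite-$k$ form. We also recover the guarantees of Bai and Bilmes for $p$ matroid constraints and for their semigradient algorithm.

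## 1 Introduction

The greedy algorithm builds a set by repeatedly adding the most valuable element. For a monotone submodular objective and a budget of $k$ elements, it attains $1-1/e$ of the optimum, by a familiar recurrence [10]. Conforti and Cornuéjols [4] improved the factor to $(1-e^{-\kappa})/\kappa$ for objectives of curvature $\kappa$, at the price of a much longer proof. Later generalizations inherited that proof.

Let $V$ be a finite set. For a set function $h$, write $h(A|X)=h(A\cup X)-h(X)$, and identify an element with its singleton. The function is *submodular* if $h(v|X)\ge h(v|Y)$ whenever $X\subseteq Y$ and $v\notin Y$, and *supermodular* if the reverse inequality always holds. Bai and Bilmes [1] study

$$\textbf{Problem 1.}\qquad \max_{X\in\mathcal C}\ h(X):=f(X)+g(X),$$

where $f$ is submodular, $g$ is supermodular, and both are nondecreasing and vanish at $\emptyset$. They call such an $h$ a *BP function*. The family $\mathcal C$ consists either of the sets of size at most $k$, or of the sets independent in each of $p\ge1$ matroids.

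Their guarantees depend on the curvatures $\kappa_f$ and $\kappa^g$, recalled in Section 3.1. Throughout we abbreviate

$$\alpha=\kappa_f,\qquad \gamma=1-\kappa^g,$$

and we read expressions at $\alpha=0$ as limits. Our contribution is a new proof of their main result, the cardinality guarantee [1, Theorem 3.7]. Table 1 lists what we prove. The bounds are those of [1], and no result of [1] or of any other paper is used in proving them.

| constraint | guarantee | sequence placed below the gains |
|---|---|---|
| cardinality $k$ | $\frac1\alpha\big[1-(1-\frac{\alpha\gamma}k)^k\big]\ge\frac1\alpha[1-e^{-\alpha\gamma}]$ | largest geometric one with ratio $1-\frac{\alpha\gamma}{k}$ |
| $p$ matroids | $\frac{\gamma}{\alpha\gamma+p}$ | largest nonincreasing one |

*Table 1: Guarantees for GreedMax and SemiGrad, and the device used for each.*

### 1.1 Applications

BP functions model selection problems in which some items are redundant and others are complementary, such as summarization and word alignment [1]. Our argument also reaches two neighboring results: the theorem of Bian et al. [2] for general monotone functions, and the bounds for inexact greedy choices that Narang et al. [9] use in online learning. Section 4 derives both.

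### 1.2 Approach, and Related Studies

Let $S_t$ be the greedy set after $t$ steps, $a_t$ the gain at step $t$, and $X^*$ an optimum. If the greedy set avoids $X^*$, then

$$h(X^*)\le \alpha\,h(S_{t-1})+\frac k\gamma\,a_t\tag{1}$$

for every $t$, and this recurrence gives the theorem. The difficulty is that (1) can fail when the sets overlap. For an additive function on two elements of weights $2$ and $1$, with $k=t=2$, $\alpha=0$ and $\gamma=1$, it reads $3\le2$.

We do not try to repair (1) at every step. Instead we split each gain into a geometric part and a nonnegative excess, with no excess at some step $t$. At that step, the error caused by overlap is at most the total excess, which the algorithm has already collected.

**Linear programming proofs.** Conforti and Cornuéjols [4], Bian et al. [2], and Bai and Bilmes [1, Appendix D] attach a linear program to each overlap pattern and show that the empty pattern is the worst. In [1], this requires perturbing an optimal solution repeatedly, shifting the common elements to the end, deleting them one at a time, and finally solving (1). Narang et al. [9] add a sensitivity analysis of the same programs. Our starting inequality, (3) below, is the constraint of these programs and is due to those works. Geometric gains also occur in the tight examples of [2]. What is new here is the passage from (3) to the theorem.

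**A modified curvature.** The closest earlier attempt at a short proof is by Gupta, Pequito and Bogdan [7]. They observe that overlap is harmless if $a_t\ge(1-\alpha)a_j$ for every optimal element chosen at a step $j<t$. They build this condition into a new curvature $\alpha_G$, and assert that $\alpha_G\le\alpha$. That assertion fails in the two-element example above, where $\alpha=0$ and $\alpha_G\ge1/2$, so their argument does not give the bound in terms of $\alpha$. We use the same cancellation, but for the geometric sequence, which always satisfies the condition.

**Short proofs of other bounds.** The surrogate argument in [1] gives the smaller factor $\gamma(1-e^{-\alpha})/\alpha$ and relies on [4]. A short argument in [9] gives a weaker factor that ignores $\kappa_f$. Chen and Kuhnle [3] use the direct recurrence with the curvature rounded up to at least $1$, and appeal to [4] below $1$. Vondrák [11] obtains $(1-e^{-\alpha})/\alpha$ for submodular objectives, but for the continuous greedy algorithm.

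**Discussion.** We know of no earlier complete proof of the cardinality guarantee that avoids the linear programs, even for $g=0$. Our matroid proof is included for completeness, and its counting step is classical [6, 8]. The hardness results of [1] are separate statements, which we do not revisit.

## 2 Approximation Algorithms for BP Maximization

**GreedMax.** Start from $S_0=\emptyset$. Call $v$ *available at step $j$* if $v\notin S_{j-1}$ and $S_{j-1}\cup v\in\mathcal C$. Choose an available $s_j$ maximizing $h(s_j|S_{j-1})$, with ties broken arbitrarily, and set $S_j=S_{j-1}\cup s_j$. When nothing is available, return the current set $\hat X$. We write

$$a_j=h(s_j|S_{j-1})\ge0,\qquad\text{so that}\qquad h(S_i)=\sum_{j\le i}a_j .$$

**SemiGrad.** Each pass replaces $g$ by an additive lower bound that is tight at the current set, and runs GreedMax on the resulting objective. At $\emptyset$, both lower bounds proposed in [1] equal $X\mapsto\sum_{v\in X}g(v)$. The analysis in [1] bounds the first pass and treats later passes as never decreasing $h$. Since each pass is solved only approximately, we make this convention explicit: the algorithm returns its best iterate.

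## 3 Analysis of the Algorithms

### 3.1 Curvature

The curvatures of [4] and [1] are

$$\kappa_f=1-\min_{v}\frac{f(v|V\setminus v)}{f(v)},\qquad \kappa^g=1-\min_v\frac{g(v)}{g(v|V\setminus v)}.$$

Ratios with zero denominator are omitted, and an empty minimum is $1$. Both curvatures lie in $[0,1]$. All the guarantees are trivial when $\gamma=0$, so we assume $\gamma>0$.

The next two lemmas are standard; compare [1, Appendix C].

**Lemma 3.1.** *If $X\subseteq Y$ and $v\notin Y$, then*

1. $h(v|Y)\ge(1-\alpha)\,h(v|X)$;
2. $\gamma\,h(v|Y)\le f(v|X)+g(v)\le h(v|X)$.

*Proof.* For part 1, add
$$f(v|Y)\ge f(v|V\setminus v)\ge(1-\alpha)f(v)\ge(1-\alpha)f(v|X)$$
to $g(v|Y)\ge(1-\alpha)g(v|X)$. For part 2, add $\gamma f(v|Y)\le f(v|X)$ to
$$\gamma g(v|Y)\le\gamma g(v|V\setminus v)\le g(v),$$
and note that $g(v)\le g(v|X)$. ∎

### 3.2 Guarantees for GreedMax

Fix an optimal set $X^*$.

**Lemma 3.2.** *A run of GreedMax has the following two properties.*

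1. *For every $i$,*
$$h(X^*)\le h(S_i)+h(X^*|S_i)-(1-\alpha)\sum_{j\le i,\ s_j\notin X^*}a_j .\tag{2}$$
2. *If $v$ is available at step $j$, $Y\supseteq S_{j-1}$ and $v\notin Y$, then $h(v|Y)\le a_j/\gamma$.*

*Proof.* Add $s_1,\dots,s_i$ to $X^*$ in order. By Lemma 3.1(1), each $s_j\notin X^*$ raises the value by at least $(1-\alpha)a_j$. The final value is $h(S_i)+h(X^*|S_i)$, which proves (2). For part 2, Lemma 3.1(2) and the greedy rule give $\gamma h(v|Y)\le h(v|S_{j-1})\le a_j$. ∎

#### 3.2.1 Cardinality constraints

We may assume $1\le k\le|V|$, since otherwise $\hat X$ is optimal. Put

$$q=1-\frac{\alpha\gamma}k,\qquad \rho=\frac\gamma k\sum_{j=1}^kq^{j-1}=\frac{1-q^k}{\alpha},$$

with $q^0=1$. The sum shows that $0<\rho\le1$.

**Lemma 3.3.** *Under the constraint $|X|\le k$, GreedMax satisfies $h(\hat X)\ge\rho\,h(X^*)$.*

*Proof.* Choose $t\in\{1,\dots,k\}$ minimizing $a_t/q^{t-1}$. Let $m=|X^*\cap S_{t-1}|$. The set $X^*\setminus S_{t-1}$ has at most $k-m$ elements, all available at step $t$. Adding them one at a time, Lemma 3.2(2) gives $h(X^*|S_{t-1})\le(k-m)a_t/\gamma$. Hence, by (2),

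$$h(X^*)\le\sum_{j<t}a_j+\frac{k-m}\gamma\,a_t-(1-\alpha)\sum_{j<t,\ s_j\notin X^*}a_j .\tag{3}$$

Let $b_j=q^{j-1}\cdot a_t/q^{t-1}$. By the choice of $t$, we have $0\le b_j\le a_j$ for all $j\le k$, and $b_t=a_t$. Since the sequence $b$ is geometric,

$$b_1-b_t=\frac{\alpha\gamma}k\sum_{j<t}b_j\le\alpha b_1 .\tag{4}$$

Now consider what each index $j<t$ subtracts in (3).

- If $s_j\notin X^*$, it subtracts $(1-\alpha)a_j\ge(1-\alpha)b_j$.
- If $s_j\in X^*$, it is counted by $m$, and subtracts $a_t/\gamma\ge b_t\ge(1-\alpha)b_1\ge(1-\alpha)b_j$, by (4).

The lower bound is the same in both cases. Using it, and then the equality in (4), we get

$$h(X^*)\le\sum_{j<t}a_j+\frac k\gamma\,b_t-(1-\alpha)\sum_{j<t}b_j=\sum_{j<t}(a_j-b_j)+\frac k\gamma\,b_1 .\tag{5}$$

Multiply by $\rho$. Since $\rho\le1$, $a_j\ge b_j$, and $\rho\frac k\gamma b_1=\sum_{j\le k}b_j$,

$$\rho\,h(X^*)\le\sum_{j\le k}(a_j-b_j)+\sum_{j\le k}b_j=h(\hat X).\qquad∎$$

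**Theorem 3.4 (Cardinality constraint; Bai and Bilmes).** *GreedMax satisfies*

$$h(\hat X)\ge\frac1{\kappa_f}\Big[1-e^{-(1-\kappa^g)\kappa_f}\Big]h(X^*).$$

*Proof.* Apply Lemma 3.3 and $q^k\le e^{-\alpha\gamma}$. When $\alpha=0$, both factors equal $\gamma$. ∎

Three consequences are worth recording.

1. For $g=0$, we have proved the bound $\frac1\alpha[1-(1-\alpha/k)^k]$ of Conforti and Cornuéjols [4].
2. For $\kappa_f=0$, the sequence $b$ is constant, $t$ is a step of smallest gain, and the factor is $1-\kappa^g$.
3. Inequality (5) gives $h(X^*)\le h(\hat X)+(1/\rho-1)\sum_{j\le k}b_j$, a bound computable from the run and the curvatures. When $\rho<1$, it improves on Lemma 3.3 unless the gains are exactly geometric with ratio $q$.

#### 3.2.2 Multiple matroid constraints

Here we take $b_j=\min(a_1,\dots,a_j)$ and apply (2) at the last step. Again each index subtracts at least $(1-\alpha)b_j$, whether or not $s_j$ lies in $X^*$.

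**Theorem 3.5 ($p$ matroid constraints; Bai and Bilmes).** *GreedMax satisfies*

$$h(\hat X)\ge\frac{1-\kappa^g}{(1-\kappa^g)\kappa_f+p}\,h(X^*).$$

*Proof.* See Appendix A. ∎

### 3.3 Guarantees for SemiGrad

**Theorem 3.6 (Bai and Bilmes).** *The bounds of Lemma 3.3 and Theorems 3.4 and 3.5 hold for the first iterate of SemiGrad started at $\emptyset$, and hence for its output.*

*Proof.* Define $s_j$, $S_j$ and $a_j=h(s_j|S_{j-1})$ from the first pass. The three proofs use the selection rule only through Lemma 3.2(2), so it suffices to check that statement. The pass chooses an available element $v$ maximizing $f(v|S_{j-1})+g(v)$. For $v$ and $Y$ as in the statement, two uses of Lemma 3.1(2) give

$$\gamma h(v|Y)\le f(v|S_{j-1})+g(v)\le f(s_j|S_{j-1})+g(s_j)\le a_j.\qquad∎$$

## 4 Submodularity Ratio and Inexact Choices

Let $h$ now be any nondecreasing set function with $h(\emptyset)=0$. Suppose that $\alpha\in[0,1]$ and $\gamma\in(0,1]$ satisfy

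$$h(v|Y)\ge(1-\alpha)h(v|X)\quad(X\subseteq Y,\ v\notin Y),\qquad\gamma\,h(A|X)\le\sum_{v\in A\setminus X}h(v|X)\quad(A,X\subseteq V).\tag{6}$$

These are the conditions defining the generalized curvature [2] and the submodularity ratio [5]. BP functions satisfy them by Lemma 3.1.

**Proposition 4.1.** *Assume (6) and $1\le k\le|V|$. Suppose distinct elements $s_1,\dots,s_k$ are chosen so that*
$$a_j\ge\max_{v\notin S_{j-1}}h(v|S_{j-1})-r_j,$$
*where $r_j\ge0$. Then*
$$h(S_k)\ge\rho\max_{|X|\le k}h(X)-\sum_{j\le k}r_j .$$

*Proof.* See Appendix B. ∎

With all $r_j=0$, this is the bound of [2, Theorem 1]. With general $r_j$, it gives [9, Lemmas 1 and 2].

## Appendix A: Proof of Theorem 3.5

Let $k=|\hat X|$. If $k=0$, only $\emptyset$ is feasible and there is nothing to prove. Otherwise put $b_j=\min_{i\le j}a_i$ and $B=\sum_{j\le k}b_j\le h(\hat X)$.

Every $x\in X^*$ is available at step $1$. Let $\tau(x)\le k$ be the last step at which it is available. In particular, $\tau(s_j)=j$ when $s_j\in X^*$. Subsets of feasible sets are feasible, so $x$ is available at every step up to $\tau(x)$. Lemma 3.2(2) therefore gives

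$$h(x|Y)\le b_{\tau(x)}/\gamma\qquad\text{whenever }Y\supseteq\hat X\text{ and }x\notin Y.\tag{7}$$

If $\tau(x)\le j\le k$, then $x\in S_j$ or $S_j\cup x\notin\mathcal C$. For $j=k$, this holds because the algorithm has stopped. Thus $x$ lies in the span of $S_j$ in one of the $p$ matroids. Each such span has rank $j$, so it contains at most $j$ elements of the independent set $X^*$. Hence at most $pj$ elements of $X^*$ have $\tau(x)\le j$.

List $X^*$ in nondecreasing order of $\tau$. The $r$-th element has $\tau\ge\lceil r/p\rceil$, and $b$ is nonincreasing, so $\sum_{x\in X^*}b_{\tau(x)}\le pB$. Adding the elements of $X^*\setminus\hat X$ one at a time and using (7),

$$h(X^*|\hat X)\le\frac1\gamma\Big(pB-\sum_{j:\,s_j\in X^*}b_j\Big)\le\frac p\gamma B-(1-\alpha)\sum_{j:\,s_j\in X^*}b_j .$$

Substitute this into (2) with $i=k$, and use $a_j\ge b_j$:

$$h(X^*)\le h(\hat X)+\Big(\frac p\gamma-1+\alpha\Big)B\le\Big(\frac p\gamma+\alpha\Big)h(\hat X).$$

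The last step uses $p/\gamma\ge1$ and $B\le h(\hat X)$. ∎

## Appendix B: Proof of Proposition 4.1

Let $X^*$ be optimal and put $\tilde a_j=a_j+r_j$. The first condition in (6) gives (2), exactly as in Lemma 3.2. The second gives

$$h(X^*|S_{t-1})\le\frac{k-|X^*\cap S_{t-1}|}{\gamma}\,\tilde a_t\qquad\text{for every }t\le k.$$

So (3) holds for every $t$, with $\tilde a_t$ in place of $a_t$. Each $a_j$ with $j<t$ has net coefficient $1$ or $\alpha$ in (3), so it too may be replaced by $\tilde a_j$. The proof of Lemma 3.3 uses only (3) and the nonnegativity of the sequence. Applied to $\tilde a$, it gives

$$\rho\,h(X^*)\le\sum_{j\le k}\tilde a_j=h(S_k)+\sum_{j\le k}r_j.\qquad∎$$
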